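\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DkS}{\textsc{Densest $k$-Subgraph}}
\newcommand{\MB}{\textsc{Minimum Bisection}}
\newcommand{\Up}{\mathrm{Up}}

\title{Densest $k$-Subgraph on Interval Graphs\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \DkS\ the task is to choose $k$ vertices of a given graph so that they induce
as many edges as possible. Whether this problem is NP-hard on interval graphs,
or even on proper interval graphs, is a question that goes back to Corneil and
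Perl (1984). We show that it is not, unless all of NP can be solved in
quasi-polynomial time. Specifically, we give a deterministic exact algorithm
that runs in time $\omega^{O(\log\omega)}n^{O(1)}\le n^{O(\log n)}$ on interval
graphs with $n$ vertices and clique number $\omega$. The same bound holds for
\MB\ on proper interval graphs.

The main step is a locality theorem, proved by sorting two solutions against
each other. An optimal solution divides its non-forced intervals into a
sequence of cliques. We show that its intersection with any one of them can be
recovered from the \emph{numbers} of vertices that it takes from
$O(\log\omega)$ nearby cliques. Whether the problem is in P remains open.
\end{abstract}

\noindent\textbf{Keywords:} Densest $k$-Subgraph, Interval Graphs, Minimum Bisection

\section{Introduction}

The subject of this paper is the exact complexity of \DkS, also called
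\textsc{$k$-Cluster}: given a graph and an integer $k$, find a set of $k$
vertices that induces the maximum number of edges. The problem contains
\textsc{Clique} as a special case, and its approximability has been studied at
length (\cite{FKP01,BCCFV10,Man17}). Its study on subclasses of perfect graphs,
where \textsc{Clique} is easy, was started by \cite{CP84}. They proved that it
is NP-hard on bipartite and on chordal graphs, and that it is in P on cographs
and on split graphs. They left the case of interval graphs open.

Most of the subsequent progress on this case concerns approximation. There are
constant-factor algorithms for chordal graphs (\cite{LMZ08}), a
$3/2$-approximation for proper interval graphs (\cite{BK10}), and a PTAS for
interval graphs (\cite{Non16}), which \cite{AMPR26} recently extended to other
objectives. Exact polynomial-time algorithms are known when the maximal cliques
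intersect in very restricted patterns (\cite{LMPZ07}). Dynamic programming over
a tree decomposition takes time $2^{O(\omega)}n^{O(1)}$ on interval graphs with
clique number $\omega$ (\cite{BGLMP13}). A polynomial-time algorithm was
announced in an early preprint (\cite{Mer05}), but the later literature does not
regard the problem as solved, and we make no use of that preprint. In
particular, \cite{Non16} and \cite{AMPR26} both list the complexity on interval
graphs as open. Meanwhile, related problems have turned out to be NP-hard, among
them \textsc{Max Cut} on interval graphs (\cite{ABMR21}) and \textsc{Maximum
Interval Multicover} (\cite{AMPR26,ZRZTZ26}).

We show that \DkS\ behaves differently: on interval graphs it can be solved
exactly in time $\omega^{O(\log\omega)}n^{O(1)}$. It is therefore not NP-hard on
this class unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$, an
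inclusion that would refute the Exponential Time Hypothesis (ETH) of
\cite{IPZ01}. This answers the NP-hardness question under a standard
assumption, although it does not place the problem in P. The algorithm allows
certain vertex weights, so it also solves \MB\ on proper interval graphs. That
problem is NP-hard on two superclasses, unit disk graphs (\cite{DM17}) and
co-comparability graphs (\cite{HKS20}). The results are collected in
Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|}
\hline
\textbf{Densest $k$-Subgraph} & \textbf{Minimum Bisection}\\
\textbf{on interval graphs} & \textbf{on proper interval graphs}\\
\hline
Solvable in $\omega^{O(\log\omega)}n^{O(1)}$ and in $k^{O(\log k)}n^{O(1)}$ &
Solvable in $\omega^{O(\log\omega)}n^{O(1)}$\\
Corollary \ref{cor:dks} & Corollary \ref{cor:bisection}\\
\hline
\multicolumn{2}{|c|}{Not NP-hard unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$}\\
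\multicolumn{2}{|c|}{Corollary \ref{cor:nothard}}\\
\hline
\end{tabular}
\caption{Overview of the results}\label{tab:results}
\end{table}

Our approach has parallels in the work of \cite{BLM22} on \textsc{Defective Coloring}.
On trivially perfect graphs they use nested neighborhoods to show that a
coloring can be \emph{sorted} at no cost. On cographs they combine two dynamic
programs over counting signatures, neither of which is fast enough alone. We
sort a pair of solutions, viewed as a $2$-coloring of their
symmetric difference. If the two colors are balanced in each of a sequence of
cliques, then sorting them from left to right costs nothing, and in fact gains a
quadratic number of edges in all but three of the cliques. This gain forces a
locally computed solution to agree with the global optimum at logarithmic
distance from its boundary. We can then use one dynamic program to generate a
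short list of states for another.

Two further ingredients are taken from earlier work on our problem. The
containment exchange and the decomposition of an optimal solution (Lemmas
\ref{lem:exchange} and \ref{lem:structure}) are due to \cite{Non16}; we use them
in the form given by \cite{AMPR26}. The algorithm of Section \ref{sec:columns} is
the window algorithm of \cite{AMPR26}, adapted to our weights. Its running time
is exponential in the number of cliques involved, which can be linear in $n$. We
include proofs of both ingredients. The new steps are the sorting inequality
(Lemma \ref{lem:sort}) and the locality theorem (Theorem \ref{thm:local}).

\section{Preliminaries and Definitions}

Let $G=(V,E)$ be an interval graph with $n$ vertices and clique number $\omega$.
An interval representation can be found in linear time (\cite{BL76}). We
identify each vertex $v$ with its interval $[\ell(v),r(v)]$, and assume that the
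endpoints are the distinct integers $1,\ldots,2n$. Two intervals are
\emph{nested} if one contains the other. For an interval $u$ we let
$\Up(u)=\{v\in V: v\supseteq u\}$. We write $e(S)$ for the number of edges inside
$S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$; we
abbreviate $e(\{z\},T)$ to $e(z,T)$. Logarithms are binary.

We will solve a slightly more general problem than \DkS.

\begin{definition}\label{def:problem}
A weight function $w:V\to\frac12\mathbb{Z}$ is \emph{monotone} if $w(u)\ge w(v)$
whenever $u\supseteq v$. In \textsc{Monotone Densest $k$-Subgraph} we are given an
interval representation, monotone weights with $n^{O(1)}$ bits, and an integer
$1\le k\le n$. We must find a set $S$ of exactly $k$ vertices that maximizes
\[ f(S)=e(S)+w(S),\qquad\text{where } w(S)=\textstyle\sum_{v\in S}w(v). \]
\end{definition}

We first remove all ties. Number the vertices $v_1,\ldots,v_n$ by non-decreasing
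length and add $2^{i-n-2}$ to $w(v_i)$. The added amounts have distinct subset
sums, all smaller than $\frac12$. Hence an optimal solution for the new weights
is optimal for the old ones, and distinct sets now have distinct values of $f$.
Moreover, $u\supsetneq v$ now implies $w(u)>w(v)$. From here on $w$ and $f$ refer
to the new weights, and $A$ denotes the unique optimal solution.

\begin{lemma}[\cite{Non16}]\label{lem:exchange}
If $v\in S$, $u\in V\setminus S$ and $u\supseteq v$, then
$f((S\setminus\{v\})\cup\{u\})>f(S)$. In particular, $\Up(v)\subseteq A$ for every
$v\in A$.
\end{lemma}

\begin{proof}
Every interval that meets $v$ also meets $u$, and $w(u)>w(v)$.
\end{proof}

Next we describe the sequences of cliques that we work with. We use three
\emph{dummy} intervals $[-1,0]$, $[2n+1,2n+2]$ and $[2n+3,2n+4]$, which are not
vertices and meet no vertex.

\begin{definition}
A \emph{frame} of length $t\ge1$ is a sequence $u_0,\ldots,u_{t+2}$ of pairwise
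disjoint vertices or dummies, listed from left to right, with
$u_1,\ldots,u_t\in V$. Its \emph{forced set} is $\bigcup_{i=0}^{t+2}\Up(u_i)$, and
its \emph{columns} are
\[ C_i=\{v\in V:\ \ell(u_i)<\ell(v)<r(u_i)<r(v)<r(u_{i+1})\},\qquad 1\le i\le t. \]
We say that $u_i$ is \emph{linked} to $u_{i+1}$ if some vertex contains $r(u_i)$
and has its right endpoint in $u_{i+1}$. The frame is \emph{linked} if this holds
for all $1\le i<t$.
\end{definition}

\begin{lemma}\label{lem:frame}
Every frame has the following properties.
\begin{enumerate}[(i)]
\item The columns are cliques, disjoint from each other and from the forced set.
If $i<j$, then the left endpoints of $C_i$ precede those of $C_j$.
\item There are no edges between $C_i$ and $C_j$ if $|i-j|\ge2$.
\item Vertices $v\in C_i$ and $v'\in C_{i+1}$ are adjacent if and only if
$\ell(v')<r(v)$. If such an edge exists, then $u_i$ is linked to $u_{i+1}$.
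\item A vertex of the forced set that has a neighbor in $C_i$ contains one of
$u_{i-1},u_i,u_{i+1},u_{i+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every member of $C_i$ starts inside $u_i$, contains $r(u_i)$, and lies in the open
interval $(\ell(u_i),r(u_{i+1}))$. This gives (i), (ii) and the first part of
(iii). For the second part, note that $\ell(u_{i+1})<\ell(v')<r(v)<r(u_{i+1})$.
For (iv), let $z\supseteq u_j$ have a neighbor in $C_i$. If $j<i$, then
$r(z)>\ell(u_i)$, so $z\supseteq u_{i-1}$. If $j>i+1$, then $\ell(z)<r(u_{i+1})$,
so $z\supseteq u_{i+2}$.
\end{proof}

\begin{lemma}[\cite{Non16,AMPR26}]\label{lem:structure}
There is a frame $u_0,\ldots,u_{m+2}$, in which $u_0,u_{m+1},u_{m+2}$ are the
dummies, whose forced set $F$ and columns satisfy
$F\subseteq A\subseteq F\cup C_1\cup\cdots\cup C_m$.
\end{lemma}

\begin{proof}
Start with $u_0=[-1,0]$. As long as some member of $A$ starts after $r(u_{i-1})$,
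let $u_i$ be the one among them that ends first. When this process stops, append
the other two dummies. Lemma \ref{lem:exchange} gives $F\subseteq A$.

Now let $v\in A\setminus F$, and let $i$ be the least index with
$r(u_i)>\ell(v)$. Then $v$ was eligible when $u_i$ was chosen, so $1\le i\le m$
and $r(u_i)<r(v)$. Since $v$ contains neither $u_i$ nor $u_{i+1}$, we have
$\ell(u_i)<\ell(v)$ and $r(v)<r(u_{i+1})$. Thus $v\in C_i$.
\end{proof}

We call this frame the \emph{frame of $A$}. It is used only in the analysis.

\section{Sorting Balanced Colorings}

In this section we prove the inequality behind our algorithm. Suppose that some
vertices of the columns are colored with two colors, which appear equally often
in each column. We compare this coloring with the sorted one, in which the left
half of these vertices gets one color and the right half gets the other. The
original coloring has quadratically many bichromatic edges in every column. The
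sorted coloring has bichromatic edges only around the column where the color
changes, and we show that three columns suffice to pay for them.

\begin{lemma}\label{lem:sort}
Let $P,Q$ be disjoint subsets of the union of the columns $C_1,\ldots,C_t$ of a
frame. Suppose that for every $i$ we have $|P\cap C_i|=|Q\cap C_i|=a_i$, and that
no member of $P\cap C_i$ is nested with a member of $Q\cap C_i$. Let $X$ consist
of the $|P|$ members of $P\cup Q$ with the smallest left endpoints, and let
$Y=(P\cup Q)\setminus X$. Then there is an index $j$ such that
\[ e(P,Q)-e(X,Y)\ \ge \sum_{i:\,|i-j|\ge2}a_i^2. \]
\end{lemma}

\begin{proof}
Let $D_i=(P\cup Q)\cap C_i$, and set $D_0=D_{t+1}=\emptyset$ and $a_0=a_{t+1}=0$.
By Lemma \ref{lem:frame}(i) there is a $j\in\{1,\ldots,t\}$ such that
$D_i\subseteq X$ for $i<j$ and $D_i\subseteq Y$ for $i>j$. Let $X_j=X\cap D_j$ and
$Y_j=Y\cap D_j$, and define the integer $d$ by $|X_j|=a_j+d$ and $|Y_j|=a_j-d$. By
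Lemma \ref{lem:frame}(i) and (ii),
\begin{equation}\label{eq:xy}
e(X,Y)=a_j^2-d^2+e(D_{j-1},Y_j)+e(D_{j+1},X_j).
\end{equation}
We regard $P$ and $Q$ as color classes. For $z\in D_{j-1}\cup D_{j+1}$, let $o(z)$
be the number of neighbors of $z$ in $D_j$ whose color is opposite to that of $z$.
Since the columns are cliques,
\begin{equation}\label{eq:pq}
e(P,Q)\ \ge\ \sum_i a_i^2+\sum_{z\in D_{j-1}\cup D_{j+1}}o(z).
\end{equation}
We bound the last two terms of \eqref{eq:xy} one vertex at a time, using Lemma
\ref{lem:frame}(iii).

\begin{claim}
Every $z\in D_{j-1}$ satisfies $e(z,Y_j)\le o(z)+\max\{0,-d\}$.
\end{claim}

\begin{proof}
We may assume that $z$ has a neighbor in $Y_j$. All members of $X_j$ start before
this neighbor, so they too are adjacent to $z$. Thus $z$ has $a_j+d+e(z,Y_j)$
neighbors in $D_j$. At most $a_j$ of them share its color, which gives
$o(z)\ge d+e(z,Y_j)$.
\end{proof}

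\begin{claim}
Every $z\in D_{j+1}$ satisfies $e(z,X_j)\le o(z)+\max\{0,d\}$.
\end{claim}

\begin{proof}
By symmetry between the colors, let $z\in P$. If $z$ has no neighbor in
$X_j\cap P$, then $e(z,X_j)\le o(z)$. Otherwise let $u$ be such a neighbor. Every
$v\in Y_j\cap Q$ starts after $u$ and is not nested with $u$, so
$r(v)>r(u)>\ell(z)$. Hence $z$ is adjacent to all of $Y_j\cap Q$. This set has size
$a_j-|X_j\cap Q|=|X_j\cap P|-d$, and therefore
\[ o(z)=e(z,X_j\cap Q)+|X_j\cap P|-d\ \ge\ e(z,X_j)-d. \qedhere\]
\end{proof}

Let $a=\max\{a_{j-1},a_{j+1}\}$. At most one of $\max\{0,-d\}$ and $\max\{0,d\}$
is non-zero, so the two claims and \eqref{eq:xy} give
\[ e(X,Y)\ \le\ a_j^2+\sum_z o(z)+2a|d|-d^2. \]
Since $2a|d|-d^2\le a^2\le a_{j-1}^2+a_{j+1}^2$, subtracting this from
\eqref{eq:pq} proves the lemma.
\end{proof}

\section{Algorithms on Interval Graphs}

We begin this section with two dynamic programs. The first is efficient on short
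frames, and the second is efficient when it is given a short list of states to
consider. We then use Lemma \ref{lem:sort} to prove that the first can supply the
list needed by the second.

\subsection{Algorithm for Few Columns}\label{sec:columns}

A \emph{signature} $\sigma$ of length $t$ is a frame of length $t$ together with
integers $y_1,\ldots,y_t$, where $0\le y_i\le|C_i|$. We denote the forced set of
the frame by $F_\sigma$ and the union of its columns by $W_\sigma$. A set
$S\subseteq W_\sigma$ \emph{fits} $\sigma$ if $|S\cap C_i|=y_i$ for all $i$. We let
$B_\sigma$ be the unique set that maximizes $f(F_\sigma\cup S)$ among the sets $S$
that fit $\sigma$.

The idea of \cite{AMPR26} is to sweep all the gaps between consecutive columns at
once. The relative speed of two neighboring sweeps decides which vertices of the
column between them are selected, so the selection itself need not be stored.

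\begin{theorem}[after \cite{AMPR26}]\label{thm:columns}
Given a signature $\sigma$ of length $t$, the set $B_\sigma$ can be computed in
time $(\omega+1)^{O(t)}n^{O(1)}$.
\end{theorem}

\begin{proof}
Set $C_0=C_{t+1}=\emptyset$. For $0\le i\le t$, let $\Lambda_i$ list the right
endpoints of $C_i$ and the left endpoints of $C_{i+1}$ together, in increasing
order. A \emph{schedule} is a linear order of the entries of all these lists that
respects the order of each list. It \emph{selects} the vertices $v\in W_\sigma$
for which $\ell(v)$ is scheduled before $r(v)$.

\begin{claim}
Some schedule selects exactly $B_\sigma$.
\end{claim}

\begin{proof}
Start with $\Lambda_0$ and merge in $\Lambda_1,\ldots,\Lambda_t$ in turn. When we
reach $\Lambda_i$, the left endpoints of $C_i$ are already present, in increasing
order. Insert the entries of $\Lambda_i$ one by one, each as early as possible
subject to two rules: an entry must follow its predecessor in $\Lambda_i$, and for
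$v\in B_\sigma\cap C_i$ the entry $r(v)$ must follow $\ell(v)$. Then all of
$B_\sigma\cap C_i$ is selected.

Suppose that some $u\in C_i\setminus B_\sigma$ is selected as well. The rules can
push $r(u)$ past $\ell(u)$ only if there is a $v\in B_\sigma\cap C_i$ with
$r(v)<r(u)$ and $\ell(v)>\ell(u)$. Then $u\supseteq v$, and by Lemma
\ref{lem:exchange} replacing $v$ with $u$ gives a better set that fits $\sigma$,
a contradiction.
\end{proof}

For a set $S$ that fits $\sigma$, the value $f(F_\sigma\cup S)$ is the constant
$f(F_\sigma)+\sum_i\binom{y_i}{2}$ plus
\begin{equation}\label{eq:gain}
\sum_{i=1}^t\ \sum_{v\in S\cap C_i}\bigl(w(v)+e(v,F_\sigma)+e(v,S\cap C_{i-1})\bigr).
\end{equation}
We maximize \eqref{eq:gain} by building a schedule one entry at a time. A state
records how many entries of each list have been scheduled. It also records, for
each $1\le i\le t$, the number $\beta_i$ of selected members of $C_i$ whose right
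endpoint has been scheduled. Let $y_0=\beta_0=0$. A transition schedules the next
entry of one of the lists. This entry is an endpoint of some $v\in C_i$. The state
tells us whether the other endpoint of $v$ has been scheduled, and hence whether
$v$ is selected. If $v$ is selected, then scheduling $r(v)$ increases $\beta_i$ by
one, and scheduling $\ell(v)$ earns
\[ w(v)+e(v,F_\sigma)+y_{i-1}-\beta_{i-1}. \]
All other transitions earn nothing. We start from the all-zero state and must end
in the state where all lists are exhausted and $\beta_i=y_i$ for all $i$.

The paths between these two states are exactly the schedules whose selected set
$S$ fits $\sigma$. Consider the moment at which such a path schedules $\ell(v)$,
for $v\in S\cap C_i$. The list $\Lambda_{i-1}$ contains both $\ell(v)$ and the
right endpoints of $C_{i-1}$. So $y_{i-1}-\beta_{i-1}$ is the number of members of
$S\cap C_{i-1}$ that end after $\ell(v)$, which is $e(v,S\cap C_{i-1})$. The path
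therefore earns exactly \eqref{eq:gain}, and by the claim a best path selects
$B_\sigma$. The state graph is acyclic and has at most
$(2\omega+1)^{t+1}(\omega+1)^t$ states, which gives the running time.
\end{proof}

\subsection{Algorithm for Few Traces}\label{sec:traces}

For $S\subseteq V$ and $h\in\{0,\ldots,2n\}$, the \emph{trace} of $S$ at $h$ is
$S[h]=\{v\in S:\ell(v)\le h<r(v)\}$. The standard dynamic program along the line
considers up to $2^\omega$ traces at each position. We will run it on a given
family of traces only.

\begin{theorem}\label{thm:traces}
Given a family $\mathcal T$ of vertex sets that contains all traces of $A$, we can
compute $A$ in time $(|\mathcal T|+n)^{O(1)}$.
\end{theorem}

\begin{proof}
The states are the triples $(h,T,s)$ with $0\le h\le 2n$, $T\in\mathcal T$ and
$0\le s\le k$. From $(h-1,T,s)$ we allow the following moves, provided that their
target is a state. If $h=r(v)$, we move to $(h,T\setminus\{v\},s)$. If $h=\ell(v)$,
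we either skip $v$ and move to $(h,T,s)$, or select $v$, move to
$(h,T\cup\{v\},s+1)$ and earn $|T|+w(v)$.

A path from $(0,\emptyset,0)$ to $(2n,\emptyset,k)$ selects a set $S$ of $k$
vertices, and the sets $T$ along it are the traces of $S$. Each edge inside $S$ is
counted once, when the later of its two intervals starts, so the path earns
$f(S)$. By assumption one of these paths selects $A$. Hence a best path does.
\end{proof}

\subsection{Locality of the Optimal Solution}\label{sec:local}

Suppose that we correctly guess a short part of the frame of $A$, together with
the number of vertices of $A$ in each of its columns. The set $B_\sigma$ may still
differ from $A$, because it ignores the columns outside the guessed part. We show
that this error cannot travel far inwards. By Lemma \ref{lem:sort}, a
disagreement of any given order of magnitude can occur only a constant number of
times, and there are only $O(\log\omega)$ orders of magnitude. Let
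\[ L=13\bigl(\lfloor2\log\omega\rfloor+1\bigr)+1. \]

\begin{theorem}\label{thm:local}
For every column $C_c$ of the frame of $A$ there is a signature $\sigma$, with a
linked frame of length at most $2L+1$, such that $C_c$ is a column of $\sigma$ and
$B_\sigma\cap C_c=A\cap C_c$.
\end{theorem}

\begin{proof}
All indices in this proof refer to the frame $u_0,\ldots,u_{m+2}$ of $A$. Let
$J=\{s,\ldots,s'\}$ be the maximal set of consecutive integers such that
$c\in J\subseteq[1,m]\cap[c-L,c+L]$ and $u_i$ is linked to $u_{i+1}$ whenever
$i,i+1\in J$. Let $\sigma$ consist of the frame $u_{s-1},\ldots,u_{s'+2}$ and the
numbers $|A\cap C_i|$, $i\in J$. This frame is linked, its columns are the $C_i$
with $i\in J$, and $F_\sigma\subseteq A$. We write $B=B_\sigma$.

For $i\in J$ let
\[ P_i=(A\setminus B)\cap C_i,\qquad Q_i=(B\setminus A)\cap C_i, \]
and let $P_i=Q_i=\emptyset$ for all other integers $i$. Since $B$ fits $\sigma$,
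these two sets have the same size $a_i$. Let $b_i=a_ia_{i+1}$.

No $u\in P_i$ is nested with any $v\in Q_i$. Indeed, by Lemma \ref{lem:exchange},
$v\supseteq u$ would imply $v\in A$, while $u\supseteq v$ would allow us to improve
$B$ by replacing $v$ with $u$.

\begin{claim}\label{cl:stretch}
Let $c-L\le p<q<c+L$ and $I=\{p+1,\ldots,q\}$.
\begin{enumerate}[(a)]
\item If $b_p=b_q=0$, then $a_i=0$ for all $i\in I$.
\item There is an index $j$ such that
$\sum_{i\in I,\ |i-j|\ge2}a_i^2\le2(b_p+b_q)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $P=\bigcup_{i\in I}P_i$, $Q=\bigcup_{i\in I}Q_i$ and $D=P\cup Q$. Both
statements are trivial if $D=\emptyset$, so assume otherwise. The sets
\[ K=A\setminus P\qquad\text{and}\qquad K'=(F_\sigma\cup B)\setminus Q \]
are disjoint from $D$. We compare the effect of exchanging $P$ for $Q$ in these
two surroundings:
\[ \Delta=f(K\cup Q)-f(K\cup P),\qquad \Delta'=f(K'\cup Q)-f(K'\cup P). \]
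We have $\Delta<0$, because $K\cup P=A$ and $K\cup Q$ is another set of size $k$.
We have $\Delta'>0$, because $K'\cup Q=F_\sigma\cup B$ and $(B\setminus Q)\cup P$ is
another set that fits $\sigma$. Writing $\varphi(z)=e(z,Q)-e(z,P)$, we get
\begin{equation}\label{eq:diff}
\Delta'-\Delta=\sum_{z\in K'\setminus K}\varphi(z)-\sum_{z\in K\setminus K'}\varphi(z).
\end{equation}

Let us check that every $z\in A$ with a neighbor in $D$ belongs to
$F_\sigma\cup W_\sigma$. The neighbor lies in some $C_i$ with $i\in J$ and
$|i-c|<L$. If $z$ is in the forced set of the frame of $A$, then $z\in F_\sigma$ by
Lemma \ref{lem:frame}(iv). Otherwise $z\in C_{i'}$ for some $i'\in[1,m]$ with
$|i-i'|\le1$, by Lemmas \ref{lem:structure} and \ref{lem:frame}(ii). Then
$|i'-c|\le L$, so Lemma \ref{lem:frame}(iii) and the maximality of $J$ give
$i'\in J$.

Inside $F_\sigma\cup W_\sigma$, the sets $K$ and $K'$ differ exactly on
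$\bigcup_{i\notin I}(P_i\cup Q_i)$. Hence, by Lemma \ref{lem:frame}(ii), only the
vertices of $P_p\cup Q_p$ and of $P_{q+1}\cup Q_{q+1}$ contribute to
\eqref{eq:diff}. The first set has $2a_p$ vertices, each with
$|\varphi(z)|\le a_{p+1}$. The second has $2a_{q+1}$ vertices, each with
$|\varphi(z)|\le a_q$. Thus
\begin{equation}\label{eq:boundary}
0<-\Delta<\Delta'-\Delta\le2(b_p+b_q).
\end{equation}
This is impossible if $b_p=b_q=0$, which proves (a).

For (b), apply Lemma \ref{lem:sort} to $P$ and $Q$, obtaining the sorted partition
$(X,Y)$ of $D$ and an index $j$. For every partition $(Z,Z')$ of $D$ we have
\[ f(K\cup Z)+f(K\cup Z')=f(K)+f(K\cup D)-e(Z,Z'). \]
Using this for both $(X,Y)$ and $(P,Q)$ gives
\[ f(K\cup X)+f(K\cup Y)=2f(A)+\Delta+e(P,Q)-e(X,Y). \]
The sets $K\cup X$ and $K\cup Y$ have $k$ vertices each, so the left side is at
most $2f(A)$. Therefore $e(P,Q)-e(X,Y)\le-\Delta$. Now (b) follows from Lemma
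\ref{lem:sort} and \eqref{eq:boundary}.
\end{proof}

\begin{claim}\label{cl:scales}
For every $M>0$, at most $13$ indices $i\in\{c-L,\ldots,c+L-1\}$ satisfy
$M\le b_i<2M$.
\end{claim}

\begin{proof}
Suppose that there are at least $14$. Let $p$ be the first and $q$ the last of
them, and take $j$ from Claim \ref{cl:stretch}(b). At least $12$ of these indices
lie strictly between $p$ and $q$, and at least $8$ of those lie outside
$\{j-2,j-1,j,j+1\}$. For each such $i$, both $a_i^2$ and $a_{i+1}^2$ occur in the
sum of Claim \ref{cl:stretch}(b), and $b_i\le\frac12(a_i^2+a_{i+1}^2)$. Each square
is used for at most two values of $i$, so the sum is at least $8M$. But
$2(b_p+b_q)<8M$, a contradiction.
\end{proof}

Every non-zero $b_i$ is an integer between $1$ and $\omega^2$. Applying Claim
\ref{cl:scales} with $M=2^0,2^1,\ldots,2^{\lfloor2\log\omega\rfloor}$ shows that at
most $L-1$ of the numbers $b_{c-L},\ldots,b_{c+L-1}$ are non-zero. So there are
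$p\in\{c-L,\ldots,c-1\}$ and $q\in\{c,\ldots,c+L-1\}$ with $b_p=b_q=0$. Claim
\ref{cl:stretch}(a) gives $a_c=0$, that is, $B\cap C_c=A\cap C_c$.
\end{proof}

\subsection{Quasi-Polynomial Time Algorithm}

It remains to pass the output of the algorithm of Section \ref{sec:columns} to
the algorithm of Section \ref{sec:traces}.

\begin{theorem}\label{thm:main}
\textsc{Monotone Densest $k$-Subgraph} can be solved in time
$\omega^{O(\log\omega)}n^{O(1)}$.
\end{theorem}

\begin{proof}
If $\omega=1$ we take the $k$ heaviest vertices, so let $\omega\ge2$. We enumerate
all signatures that have a linked frame of length $t\le2L+1$. There are at most
$(n+3)^4$ choices for $u_0,u_1,u_{t+1},u_{t+2}$. For $1\le i<t$, once $u_i$ is
known there are at most $\omega^2$ choices for $u_{i+1}$: at most $\omega$ vertices
contain $r(u_i)$, and the right endpoint of each of them lies in at most $\omega$
vertices. Each $y_i$ has at most $\omega+1$ possible values. Hence there are
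$\omega^{O(L)}n^{O(1)}$ such signatures, and by Theorem \ref{thm:columns} we can
compute all the sets $B_\sigma$ in total time $\omega^{O(L)}n^{O(1)}$.

Let $\mathcal K$ consist of the empty set, the sets $\Up(v)$ for $v\in V$, and the
intersections of each computed $B_\sigma$ with each column of $\sigma$. Let
\[ \mathcal T=\bigl\{(U_1\cup\cdots\cup U_5)[h]:\ U_1,\ldots,U_5\in\mathcal K,\ 0\le h\le2n\bigr\}. \]
This family has size $\omega^{O(L)}n^{O(1)}$ and can be listed within the same
bound. Since $L=O(\log\omega)$, by Theorem \ref{thm:traces} it suffices to show
that $\mathcal T$ contains every trace $A[h]$.

Consider the frame of $A$, with $C_0=C_{m+1}=\emptyset$, and choose
$i\in\{0,\ldots,m\}$ with $r(u_i)\le h<r(u_{i+1})$. By Lemma \ref{lem:structure},
every $v\in A[h]$ lies in a column or contains some $u_j$. In the first case the
column is $C_i$ or $C_{i+1}$. In the second case, $v\supseteq u_i$ if $j\le i$, and
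$v\supseteq u_{i+2}$ if $j\ge i+2$. Thus $A[h]$ is contained in
\[ U=(A\cap C_i)\cup(A\cap C_{i+1})\cup\Up(u_i)\cup\Up(u_{i+1})\cup\Up(u_{i+2}). \]
As $U\subseteq A$, we obtain $A[h]=U[h]$. The first two sets in this union are in
$\mathcal K$ by Theorem \ref{thm:local} (or because they are empty), and the last
three are in $\mathcal K$ by definition.
\end{proof}

\begin{corollary}\label{cor:dks}
On interval graphs, \DkS\ can be solved in time $\omega^{O(\log\omega)}n^{O(1)}$,
and also in time $k^{O(\log k)}n^{O(1)}$.
\end{corollary}

\begin{proof}
For the first bound, apply Theorem \ref{thm:main} with all weights equal to zero.
For the second, return $k$ vertices of a maximum clique if $\omega\ge k$, and use
the first bound otherwise.
\end{proof}

\begin{corollary}\label{cor:bisection}
On proper interval graphs, a set $S$ of any prescribed size that minimizes
$e(S,V\setminus S)$ can be found in time $\omega^{O(\log\omega)}n^{O(1)}$. In
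particular, \MB\ can be solved within this bound.
\end{corollary}

\begin{proof}
Compute a representation in which no two intervals are nested (\cite{CKNOS95}).
For this representation every weight function is monotone. With the input weights
$w(v)=-\deg(v)/2$ we have $e(S)+w(S)=-e(S,V\setminus S)/2$, so Theorem
\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:nothard}
If \DkS\ is NP-hard on interval graphs, or \MB\ is NP-hard on proper interval
graphs, then $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$ and the ETH fails.
This holds even for hardness under polynomial-time Turing reductions.
\end{corollary}

\begin{proof}
On an input of length $n$, such a reduction makes $n^{O(1)}$ queries of size
$n^{O(1)}$. By the previous two corollaries, each query can be answered in time
$n^{O(\log n)}$.
\end{proof}

\section{Conclusions}

Under the ETH, the NP-hardness of \DkS\ on chordal graphs does not extend to
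interval graphs. The reason is that an optimal solution is determined locally by
logarithmically many counts.

The main question we leave is whether the problem is in P. Our running time is
polynomial when $\omega\le2^{O(\sqrt{\log n})}$. In general it is not, because a
signature uses $O(\log\omega)$ bits for each of $O(\log\omega)$ columns. Could a
constant number of bits per column suffice? Two other directions also seem
natural. The first is \MB\ on all interval graphs, where the weights $-\deg(v)/2$
need not be monotone and Lemma \ref{lem:exchange} is lost. The second is \DkS\ on
bipartite permutation graphs. These have a similar layered structure, but the
layers are independent sets, so the quadratic gain of Lemma \ref{lem:sort} would
have to come from the edges between layers.

\end{document}
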